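# Uniform bounds for prime factors of dynamical sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi(t)\in\mathbb Q(t)$ have degree $d\ge2$, and suppose that the sequence $x_{n+1}=\phi(x_n)$ is not eventually periodic. We show that, apart from two explicit obstructions, whenever $n+\Delta\ge C(d)$ there is a prime modulo which the sequence has a tail of length $n$ and a cycle of length $\Delta$. This is the conjecture of Ingram, Silverman, Faber and Granville, with a bound that depends only on the degree. We also find the size of the product of these primes, show that boundedly many such products determine the sequence, and prove Silverman's conjecture on the number of integers in an orbit. All of this rests on Vojta's height inequality for points of bounded degree, proofs of which were announced in December 2026.

## 1. Introduction

A prime that divides a term of an integer sequence, but no earlier nonzero term, is a *primitive prime factor* of that term. Zsigmondy proved that $a^n-b^n$ has one for every $n>6$, whenever $a>b>0$ are coprime. Bilu, Hanrot and Voutier [4] proved that the $n$th term of a nondegenerate Lucas sequence has one for every $n>30$. Much of the power of these theorems comes from the fact that the bounds $6$ and $30$ are the same for every sequence.

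Now let $K$ be a number field, let $\phi(t)\in K(t)$ have degree $d\ge2$, and put $x_{n+1}=\phi(x_n)$ with $x_0\in\mathbb P^1(K)$. We call $x_0$ *wandering* if the $x_n$ are distinct. Modulo a prime of good reduction, the sequence runs along a tail of some length $n\ge0$ and then around a cycle of some length $\Delta\ge1$. The pair $(n,\Delta)$ is its *portrait*. Thus $x_{N+\ell}\equiv x_N$ exactly when $N\ge n$ and $\Delta\mid\ell$. For an integer sequence, this says that the prime is a *doubly primitive prime factor* of $x_{n+\Delta}-x_n$.

Ingram and Silverman [13, Conj. 20] conjectured that all but finitely many portraits occur. Faber and Granville [7] found counterexamples, corrected the conjecture, and proved it for bounded $\Delta$. Ghioca, Nguyen and Tucker [8] found one further obstruction. Ingram and Silverman also asked for bounds that are uniform in the sequence, and our goal is to supply them.

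A uniform statement cannot depend on the coordinate, since replacing $\phi(t)$ by $M\phi(t/M)$ spoils every prime dividing $M$. So we call a prime of $K$ *good* if some $\mathrm{PGL}_2(K)$-conjugate of $\phi$ has good reduction there, and we read congruences in the corresponding coordinate on $\mathbb P^1$. The choice of conjugate does not matter (Lemma A.1). For a monic polynomial in $\mathbb Z[t]$, every prime is good and the congruences are the usual ones.

Call $(n,\Delta)$ *obstructed* if either

(a) $n\ge1$ and $\phi$ is totally ramified at $x_{n-1}$; or

(b) no point of exact period $\Delta$ in $\mathbb P^1(\overline K)$ has a non-periodic preimage.

The first happens for at most two values of $n$. The second happens only for $\Delta=2$ or $3$, and only for the exceptional maps listed in [7] (see Lemma 5).

Every theorem below uses Vojta's height inequality, which we state in §3. It was conjectured in [19]. Proofs were announced in December 2026 by Alpöge [1] and by OpenAI [17]; see the introduction of [16]. We have not checked those proofs, and a reader who does not wish to rely on them should regard our results as conditional on Vojta's conjecture.

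**Theorem 1.** *Given $d\ge2$ and $r\ge1$, there is a constant $C=C(d,r)$ with the following property. Suppose that $[K:\mathbb Q]\le r$, that $\phi(t)\in K(t)$ has degree $d$, and that $x_0\in\mathbb P^1(K)$ is wandering. If $n+\Delta\ge C$, then the sequence has portrait $(n,\Delta)$ at some good prime if and only if $(n,\Delta)$ is not obstructed.*

For example, there is one absolute constant $C$ that serves for all integer sequences $x_{n+1}=x_n^2+c$ that are not eventually periodic. The difference $x_{n+\Delta}-x_n$ has a doubly primitive prime factor whenever $n+\Delta\ge C$, unless $n\ge1$ and $x_{n-1}=0$.

The constant must depend on both $d$ and $r$. If $\phi(t)=t+1+t(t-1)\cdots(t-d+1)$ with $d\ge4$ and $x_0=0$, then $x_i=i$ for $i\le d$, and the unobstructed portrait $(d-1,1)$ does not occur. If $\phi(t)=t^2$ and $x_0=2^{1/2^k}$, then $(n,1)$ does not occur for $1\le n\le k$.

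Over $\mathbb Q$, let $\mathcal P(n,\Delta)$ be the set of good primes at which the portrait is $(n,\Delta)$. Write $\hat h$ for the canonical height of $\phi$.

**Theorem 2.** *Suppose that $\phi(t)\in\mathbb Q(t)$ has degree $d\ge2$, that $x_0\in\mathbb P^1(\mathbb Q)$ is wandering, and that $\epsilon>0$. If $n,\Delta\ge C(d,\epsilon)$, then*
$$\Big|\sum_{p\in\mathcal P(n,\Delta)}\log p-\Big(1-\frac1d\Big)\hat h(x_{n+\Delta})\Big|\le\epsilon\,\hat h(x_{n+\Delta}).$$
*This remains true if the sum is restricted to those $p$ for which $x_{n+\Delta}\not\equiv x_n\pmod{p^2}$.*

The next result is a dynamical counterpart of the support theorem of Corrales-Rodrigáñez and Schoof [6]. Here only boundedly many conditions are needed.

**Theorem 3.** *Suppose that $\phi,\phi'\in\mathbb Q(t)$ have degree $d\ge2$, with wandering points $x_0,x_0'\in\mathbb P^1(\mathbb Q)$. If the two sequences have the same set $\mathcal P(n,\Delta)$ whenever $n+\Delta\le C(d)$, then there is $\sigma\in\mathrm{PGL}_2(\mathbb Q)$ with $\phi'=\sigma\circ\phi\circ\sigma^{-1}$ and $x_0'=\sigma(x_0)$.*

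We can also treat the prime factors of the terms themselves, or of $x_n-\beta$.

**Theorem 4.** *Let $K,\phi,x_0$ be as in Theorem 1. Suppose that $\beta\in\mathbb P^1(K)$ is not a totally ramified fixed point of $\phi^{(2)}$, and let $b\ge0$ be the least integer with $\hat h(x_b)\ge\hat h(\beta)$. There is a constant $C=C(d,r)$ such that the following hold.*

*(i) For each $n\ge2b+C$ there is a good prime at which $x_n\equiv\beta$, while $x_m\not\equiv\beta$ for every $m<n$ with $x_m\ne\beta$.*

*(ii) For any finite set $\Sigma$ of primes of $K$, all but at most $2|\Sigma|+C$ of the terms satisfy $x_n\equiv\beta$ at some good prime outside $\Sigma$.*

Note that $b=0$ if $\beta$ is preperiodic or $\beta=x_0$.

A map in $\mathbb Q(t)$ is *affine minimal* if no conjugation by $t\mapsto at+a'$ over $\mathbb Q$ lowers the absolute value of its resultant. The case $\Sigma=\emptyset$ of the following is a conjecture of Silverman [18, Conj. 3.47].

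**Corollary 1.** *Suppose that $\phi(t)\in\mathbb Q(t)$ is affine minimal of degree $d\ge2$, and that $\phi^{(2)}$ is not a polynomial. Then a wandering orbit in $\mathbb P^1(\mathbb Q)$ contains at most $2|\Sigma|+C(d)$ elements that are $\Sigma$-integers.*

The closest earlier work treats one map at a time.

- Gratton, Nguyen and Tucker [10] deduced the existence of primitive prime factors from the $abc$-conjecture.
- Ghioca, Nguyen and Tucker [8, 9] proved the portrait conjecture over function fields of characteristic zero. They proved it over number fields, with a prime dividing exactly once, from Vojta's conjecture for $\mathbb P^1\times\mathbb P^1$.
- Hsia and Silverman [12] bounded the number of integers in an orbit in terms of the heights of the map and the point.

All of these bounds depend on $\phi$. Uniform bounds were known for special families, such as the critical orbits of $t^d+c$ (Krieger [14]) and, under Vojta's conjecture, certain one-parameter families of quadratic polynomials (Hindes [11]). Our way of discarding the old primes comes from [7]–[10]. The uniformity comes from the following proposition.

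**Proposition 1.** *Let $K,\phi,x_0$ be as in Theorem 1. Let $\sigma\in\mathrm{PGL}_2(K)$ send $x_0,x_1,x_2$ to $0,1,\infty$, and put $\psi=\sigma\circ\phi\circ\sigma^{-1}$. Then $\hat h(x_0)\ge c\,(1+h(\psi))$, where $c=c(d,r)>0$.*

This is a form of the dynamical Lang conjecture [18, Conj. 4.98]. Looper [15] deduced that conjecture for polynomials from a consequence of Vojta's inequality. We follow her idea that many points of small height give too many additive relations among near-units. A determinant of the kind used by M. Baker [3] lets us dispense with any local study of the Julia sets.

To see how the proposition is used, take $\phi(t)=t^2+c$ with $c,x_0\in\mathbb Z$, and let $n\ge1$ and $\Delta$ be large. Then
$$x_{n+\Delta}-x_n=(x_{n+\Delta-1}-x_{n-1})(x_{n+\Delta-1}+x_{n-1}).$$
A prime dividing the last factor has portrait $(n,\Delta)$ unless it divides $2x_{n-1}$ or some $x_{n+\ell}-x_n$ with $\ell\le\Delta/2$. The product of these numbers has only about $2^{-\Delta/2}$ times as many digits as that factor. An $abc$ inequality prevents the factor from being built from so few primes, as soon as it is much larger than $c$ and $x_{n-1}$.

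For integers this happens after a bounded number of steps. In general, however, an orbit might linger among numbers no more complicated than the coefficients of $\phi$. Proposition 1 says that it cannot.

The paper is arranged as follows. After fixing notation in §2, we draw two consequences from Vojta's inequality in §3, and prove Proposition 1 in §4. Theorem 1 is proved in §5, Theorems 2 and 3 in §6, and Theorem 4 and its corollary in §7. Appendix A collects the standard facts that we use about heights and reduction.

## 2. Notation

We write $h$ for the absolute logarithmic height. The height $h(\psi)$ of a rational function is the projective height of its vector of coefficients. For a number field $E$, put $\delta(E)=\log|\mathrm{disc}\,E|/[E:\mathbb Q]$. For a place $v$ of $E$, let $|\cdot|_v$ extend the usual absolute value on $\mathbb Q$, and put $n_v=[E_v:\mathbb Q_v]/[E:\mathbb Q]$.

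The *mass* of a finite set $T$ of primes of $E$ is
$$\|T\|=\sum_{P\in T}n_P\log p,$$
where $p$ is the rational prime below $P$. The mass is unchanged when $T$ is replaced by the set of primes above it in a larger field, and we make this replacement freely.

For distinct points $a=(a_0:a_1)$ and $b=(b_0:b_1)$ of $\mathbb P^1(E)$, put
$$\lambda_P(a,b)=-n_P\log\frac{|a_0b_1-a_1b_0|_P}{\max_i|a_i|_P\,\max_i|b_i|_P}\ \ge0 .$$
Let $T(a,b)$ be the set of primes with $a\equiv b$, that is, with $\lambda_P(a,b)>0$. At such a prime $\lambda_P(a,b)\ge n_P\log p/[E:\mathbb Q]$. So the product formula gives
$$\sum_P\lambda_P(a,b)\le h(a)+h(b)+\log2,\qquad \|T(a,b)\|\le[\mathbb Q(a,b):\mathbb Q]\,\big(h(a)+h(b)+\log2\big).\tag{2.1}$$

From now on $\psi$ and $\sigma$ are as in Proposition 1, and $z_n=\sigma(x_n)$. Thus $z_0=0$, $z_1=1$, $z_2=\infty$, and $\hat h_\psi(z_n)=\hat h_\phi(x_n)$. We put $H=1+h(\psi)$. Let $L\subseteq K$ be the field generated by the ratios of the coefficients of $\psi$, and let $S$ be the set of primes at which $\psi$ has bad reduction. Every prime of $K$ outside $S$ is good, and congruences there may be read off from the $z_n$.

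Implied constants depend only on $d$ and $r$ unless we say otherwise. By Appendix A,
$$\hat h=h+O(H),\qquad \|S\|\ll H,\qquad \delta(L)\ll H,\qquad \hat h(w)\ll H\ \text{ for every critical point } w.\tag{2.2}$$

## 3. Two consequences of Vojta's inequality

The following is [19, Conj. 2.3], whose proof is announced in [1] and [17, Thm. A].

**Vojta's inequality.** *Let $Y$ be a smooth projective variety over a number field $k_0$, with a fixed model over the integers of $k_0$. Let $D$ be a simple normal crossings divisor and $A$ a big divisor on $Y$, and let $r\ge1$ and $\epsilon>0$. There are a proper closed subset $Z\supseteq D$ of $Y$ and a constant $C$ such that*
$$h_{K_Y+D}(y)\le N^{(1)}(D,y)+\delta(E)+\epsilon h_A(y)+C$$
*for every algebraic point $y\notin Z$ whose field $E=k_0(y)$ has degree at most $r$ over $\mathbb Q$. Here $N^{(1)}(D,y)=[E:\mathbb Q]^{-1}\sum\log \mathrm NP$, summed over the primes $P$ of $E$ at which $y$ meets the closure of $D$, each counted once.*

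Note that $N^{(1)}(D,y)$ is at most the mass of that set of primes. Because a prime is counted only once, several solutions of one unit equation have to share the same bound.

**Lemma 1.** *Given $r\ge1$ and $\epsilon>0$, there are an integer $M$ and a constant $C_\epsilon\ge1$ with the following property. Suppose that $[E:\mathbb Q]\le r$, and that $y_1,\dots,y_M\in E$ are distinct, with each $y_i$ and $1-y_i$ a unit at every prime outside a finite set $T$. Then*
$$\min_ih(y_i)\le\epsilon\big(\|T\|+\delta(E)\big)+C_\epsilon .$$

*Proof.* Fix $k\ge2/\epsilon$. Take $Y=(\mathbb P^1)^k$, and let $D$ be the locus where some coordinate is $0$, $1$ or $\infty$. Then $K_Y+D$ is the class $\mathcal O(1,\dots,1)$, which we also take for $A$. Vojta's inequality, with $\frac12$ in place of $\epsilon$, gives
$$\tfrac12\sum_{j=1}^kh(t_j)\le\|T\|+\delta(E)+C$$
for every $(t_1,\dots,t_k)\in\{y_1,\dots,y_M\}^k$ outside $Z$.

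Fix a nonzero polynomial vanishing on the affine part of $Z$, and let $M$ exceed its degree in each variable. This polynomial cannot vanish on the whole of $\{y_1,\dots,y_M\}^k$. So the inequality holds for some $k$-tuple, and the result follows on dividing by $k/2$. ∎

The second consequence is an $abc$ inequality in which the targets may move. Compare [9, §4], where they move in a fixed one-parameter family.

**Lemma 2.** *Given $k\ge3$ and $r\ge1$, there is a constant $C$ such that, if $[E:\mathbb Q]\le r$ and $X,\gamma_1,\dots,\gamma_k\in\mathbb P^1(E)$ are distinct, then*
$$\big(k-\tfrac52\big)h(X)\le\Big\|\bigcup_iT(X,\gamma_i)\Big\|+\delta(E)+C\big(1+\max_ih(\gamma_i)\big).$$

*Proof.* Write $\gamma=(\gamma_1,\dots,\gamma_k)$ and $\Lambda=1+\max h(\gamma_i)$. Let $U\subset(\mathbb P^1)^k$ be the open set where the coordinates are distinct. By Noetherian induction, it suffices to show that each irreducible closed $W\subseteq U$ has a dense open subset $W^\circ$ on which the inequality holds, with $C$ depending on $W$. We shrink $W^\circ$ several times below.

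Let $g=(g_1,\dots,g_k):B\to\overline W$ be a resolution of singularities. The graphs $\Gamma_i\subset B\times\mathbb P^1$ of the $g_i$ are smooth, and are disjoint over $g^{-1}(W)$. By Hironaka's theorem there is a birational morphism $\pi:Y\to B\times\mathbb P^1$, with $Y$ smooth and projective, having two properties. It is an isomorphism over $g^{-1}(W)\times\mathbb P^1$, and the sum $D$ of the strict transforms of the $\Gamma_i$ has simple normal crossings. All of this is defined over some number field $k_0$.

For $\gamma\in W^\circ$, the pair $(\gamma,X)$ corresponds to a point $y\in Y(Ek_0)$, and $\delta(k_0(y))\le\delta(E)+O(1)$. Since $\pi$ maps $D$ into $\bigcup\Gamma_i$, we have
$$N^{(1)}(D,y)\le\Big\|\bigcup_iT(X,\gamma_i)\Big\|+O(1).$$

Let $\rho:Y\to\mathbb P^1$ be the last projection. The divisor $K_Y+D-(k-2)\rho^*(\infty)$ has degree zero on the generic fibre of $Y\to B$, which is a projective line. It is therefore linearly equivalent to a divisor $V$ that does not dominate $B$. Choose an effective divisor $B_0$ on $B$ whose pull-back, added to $V$, is effective. As $g^*\mathcal O(1,\dots,1)$ is big, $h_{B_0}\ll\Lambda$ on a dense open subset of $B$. Hence, for $\gamma\in W^\circ$,
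$$h_{K_Y+D}(y)\ge(k-2)h(X)-O(\Lambda).$$

Apply Vojta's inequality with $\epsilon=\frac12$, and with $A$ the pull-back of $\mathcal O(1,\dots,1)$ from $(\mathbb P^1)^{k+1}$. This gives the result when $y\notin Z$.

Finally, the points of $Z$ above $W^\circ$ are zeros of a fixed multihomogeneous form $R(\gamma;X)$, and we may assume that $R(\gamma;\cdot)\neq0$ for every $\gamma\in W^\circ$. At these points $h(X)\ll\Lambda$, so the inequality holds once $C$ is enlarged. ∎

## 4. Dynamical sequences of small height

We first show that if many terms have small height, then their differences have few prime factors outside $S$.

**Lemma 3.** *Let $Q=d^s$ and $N=Q^2$, with $s\ge1$. Then*
$$\sum_{0\le i<j<N}\ \sum_{P\notin S}\lambda_P(z_i,z_j)\le(Q-1)\sum_{i<N}\big(h(z_i)+h(z_{i+s})\big)+\log N!\,.$$

*Proof.* Write $\psi^{(s)}=F/G$, with coprime forms $F,G\in L[x,y]$ of degree $Q$. Consider the $N$ forms
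$$x^ay^{Q-1-a}F^bG^{Q-1-b}\qquad(0\le a,b<Q),$$
each of degree $N-1$. They are linearly independent, because $1,t,\dots,t^{Q-1}$ is a basis of $L(t)$ over $L(\psi^{(s)})$. So they form a basis for the forms of degree $N-1$.

Choose coordinates $Z_i\in L^2$ for $z_i$. Then $W_i=(F(Z_i),G(Z_i))$ gives coordinates for $z_{i+s}$. Let $\mathcal D$ be the determinant of the values of our forms at $Z_0,\dots,Z_{N-1}$. It is nonzero, as the $z_i$ are distinct. For each place $v$, put
$$\Theta_v=|\mathcal D|_v\Big/\prod_{i<N}\big(|Z_i|_v\,|W_i|_v\big)^{Q-1},$$
where vectors have the maximum norm. Expanding the determinant gives $\Theta_v\le1$ at finite places and $\Theta_v\le N!$ at infinite places.

The number $\Theta_v$ is unchanged by rescaling any $Z_i$, or the pair $(F,G)$. At a prime $P\notin S$ we may therefore assume that $F$ and $G$ are integral and that $|Z_i|_P=|W_i|_P=1$. Then $\mathcal D$ is a $P$-integral multiple of the Vandermonde determinant $\prod_{i<j}\det(Z_i,Z_j)$. Hence
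$$-n_P\log\Theta_P\ge\sum_{i<j}\lambda_P(z_i,z_j).$$
By the product formula, $-\sum_vn_v\log\Theta_v=(Q-1)\sum_i\big(h(z_i)+h(z_{i+s})\big)$. The result follows. ∎

*Proof of Proposition 1.* Let $\epsilon>0$ be small, take $M$ and $C_\epsilon$ from Lemma 1, and then let $N=d^{2s}$ be large. The implied constants in this proof do not depend on $\epsilon$, $M$ or $N$.

We may assume that $\hat h(z_0)\le d^{-2N}H$, as otherwise there is nothing to prove. Then $h(z_i)\ll H$ for all $i\le2N$, by (2.2). Put $t_{ij}=\|T(z_i,z_j)\smallsetminus S\|$ for distinct $i,j<N$. Lemma 3 gives
$$\sum_{i\ne j}t_{ij}\ll N^{3/2}H .$$
So there are three indices $a,b,c$ for which the sums $\sum_it_{ia}$, $\sum_it_{ib}$ and $\sum_it_{ic}$ are all $\ll N^{1/2}H$. Call $i\notin\{a,b,c\}$ *light* if $t_{ia}+t_{ib}+t_{ic}\le H/M$. All but $O(MN^{1/2})$ of the indices $i<N$ are light.

Let $\tau\in\mathrm{PGL}_2(L)$ send $z_a,z_b,z_c$ to $0,1,\infty$, and put $y_i=\tau(z_i)$. Both $y_i$ and $1-y_i$ are units at every prime modulo which $z_a,z_b,z_c,z_i$ are distinct. For any $M$ light indices, the set $T$ of the remaining primes therefore has mass
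$$\|T\|\le\|S\|+\|T(z_a,z_b)\|+\|T(z_a,z_c)\|+\|T(z_b,z_c)\|+M\cdot\frac HM\ll H .$$
Also $\delta(L)\ll H$. So by Lemma 1, all but fewer than $M$ of the light indices satisfy
$$h(y_i)\ll\epsilon H+C_\epsilon .\tag{4.1}$$

Thus (4.1) fails for only $O(MN^{1/2})$ indices $i<N$. If $N$ is large enough, there are $2d+1$ indices $i$ such that (4.1) holds for both $i$ and $i+1$. The map $\psi'=\tau\circ\psi\circ\tau^{-1}$ sends $y_i$ to $y_{i+1}$. By Lemma A.2,
$$H':=1+h(\psi')\ll\epsilon H+C_\epsilon .$$

Now $h(y_i)\le\hat h(z_i)+O(H')$ for $i=0,1,2$. The map $\psi$ is the conjugate of $\psi'$ by the transformation sending $y_0,y_1,y_2$ to $0,1,\infty$. Hence
$$H\ll H'+\hat h(z_2)\ll(\epsilon+d^{2-2N})H+C_\epsilon .$$
If $\epsilon$ is small enough and $N$ is large enough, both in terms of $d$ and $r$, this bounds $H$ in terms of $d$ and $r$. By Northcott's theorem only finitely many maps $\psi$ remain. For each of them $\hat h_\psi(0)>0$, since $0$ is wandering. ∎

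Since $z_0=0$, we also have $\hat h(z_0)\ll H$. Therefore
$$\hat h(z_m)\asymp d^mH\qquad\text{and}\qquad h(z_m)\ll d^mH\qquad\text{for all }m\ge0 .\tag{4.2}$$

## 5. Differences in the terms of dynamical sequences: existence of primes

The next lemma produces the primes.

**Lemma 4.** *Suppose that $\alpha$ is not periodic for $\psi$ and has degree at most $r'$ over $\mathbb Q$. If $m\ge4$ and $z_m\ne\alpha$, then*
$$\|T(z_m,\alpha)\smallsetminus S\|\ge c_1d^mH-O\big(H+h(\alpha)\big),$$
*where $c_1=c_1(d,r)>0$, and the implied constant may also depend on $r'$.*

*Proof.* Let $\nu_i$ be the number of distinct points in $\psi^{-i}(\alpha)$. These sets are disjoint, as $\alpha$ is not periodic. So the Riemann–Hurwitz formula gives $\sum_{i=1}^4(d\nu_{i-1}-\nu_i)\le2d-2$, whence $\nu_4\ge2d-1\ge3$.

Choose distinct $\gamma_1,\gamma_2,\gamma_3\in\psi^{-4}(\alpha)$. By (2.2) they have height $\ll H+h(\alpha)$. The field $E=L(\gamma_1,\gamma_2,\gamma_3)$ has bounded degree, and $\delta(E)\ll H+h(\alpha)$. Apply Lemma 2 with $X=z_{m-4}$. If $P\notin S$ and $X\equiv\gamma_i$, then $z_m\equiv\alpha$. The result now follows from (2.2) and (4.2). ∎

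**Lemma 5.** *An obstructed pair with $n\ge1$ is not the portrait at any good prime. Obstruction (b) occurs only when $\Delta\in\{2,3\}$, and either $\phi$ has no point of exact period $\Delta$, or $\Delta=2$ and $\phi$ is conjugate over $\overline K$ to $1/t^2$.*

*Proof.* Suppose that the portrait at a good prime is $(n,\Delta)$ with $n\ge1$. We work in a coordinate with good reduction, over a large enough field, and use (A.1).

The term $x_{n+\Delta-1}$ is congruent to a preimage of $x_n$, but not to $x_{n-1}$. So (a) fails. Next, $x_n$ is congruent to a fixed point $\pi$ of $\phi^{(\Delta)}$, which must have exact period $\Delta$. The term $x_{n-1}$ is congruent to a preimage of $\pi$. That preimage is not periodic, since its reduction is not. So (b) fails.

By a theorem of I. N. Baker [2], points of exact period $\Delta$ exist unless $\Delta=2$ or $3$. If they exist and (b) holds, then they are all totally ramified, so there are at most two of them. For $\Delta=1$ this is impossible: totally ramified fixed points have multiplicity one, so there would be $d+1$ of them. For $\Delta=2$ it makes $\phi$ conjugate to $t^{-d}$, which has further cycles of length two unless $d=2$. ∎

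*Proof of Theorem 1.* By Lemma 5, an obstructed pair with $n+\Delta\ge4$ has $n\ge1$ and does not occur. So let $(n,\Delta)$ be unobstructed. We will find a prime outside $S$, in some extension of $K$, with this portrait. The prime of $K$ below it is then good and has the same portrait.

*Case 1: $\Delta\ge\Delta_0$, for a suitable $\Delta_0=\Delta_0(d,r)$.* If $n=0$, put $\alpha=z_0$ and $m=\Delta$. If $n\ge1$, let $\alpha$ be any preimage of $z_n$ other than $z_{n-1}$, and put $m=n+\Delta-1$. In both cases $\alpha$ is wandering and differs from $z_m$. It has degree at most $dr$ and height $\ll d^nH$.

By Lemma 4, the set $T(z_m,\alpha)\smallsetminus S$ has mass at least $c_1d^{n+\Delta-1}H-O(d^nH)$. At each of its primes, $z_{n+\Delta}\equiv z_n$. Discard from it
$$\bigcup_{1\le\ell\le\Delta/2}T(z_{n+\ell},z_n),\qquad\text{and also } T(\alpha,z_{n-1}) \text{ if } n\ge1 .$$
By (2.1) and (4.2), the discarded primes have mass $\ll d^{n+\Delta/2}H$. The factor $d^nH$ is common to all these estimates. So some prime $P$ survives once $\Delta\ge\Delta_0(d,r)$.

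Modulo $P$, the point $z_n$ has exact period $\Delta$. If $n\ge1$ and $z_{n-1}$ were periodic modulo $P$, then $z_{n-1}\equiv z_{n+\Delta-1}\equiv\alpha$, which we have excluded. So the portrait is $(n,\Delta)$.

*Case 2: $\Delta<\Delta_0$.* Now $n$ is large. As (b) fails, there is a point $\pi$ of exact period $\Delta$ with a non-periodic preimage $\alpha$. Let $\pi'$ be its periodic preimage. These points have bounded degree and canonical height zero, so their heights are $\ll H$.

By Lemma 4, the set $T(z_{n-1},\alpha)\smallsetminus S$ has mass at least $c_1d^{n-1}H-O(H)$. Discard $T(\alpha,\pi')$ and the sets $T(\psi^{(\ell)}(\pi),\pi)$ for $1\le\ell<\Delta$. These have mass $\ll H$, so some prime $P$ survives once $n$ is large in terms of $d$ and $r$.

Modulo $P$, the point $z_n\equiv\pi$ has exact period $\Delta$. Its only periodic preimage is $\pi'$, and $z_{n-1}\equiv\alpha\not\equiv\pi'$. So the portrait is $(n,\Delta)$. ∎

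*Remark 1.* By (2.2) and (4.2), a critical point $w$ can satisfy $\psi^{(i)}(w)=z_n$ only if $n\le i+O(1)$. In particular, obstruction (a) occurs only for bounded $n$. Moreover, for fixed $j$, the set $\psi^{-j}(z_n)$ has $d^j$ distinct points as soon as $n$ is large in terms of $d$, $r$ and $j$.

## 6. Differences in the terms of dynamical sequences: size and rigidity

In this section $K=\mathbb Q$. For distinct rational points written in lowest terms, let $\mathrm{ord}_p(a,b)$ be the exponent of $p$ in $a_0b_1-a_1b_0$.

*Proof of Theorem 2.* Fix $j\ge3$ with $6d^{-j}\le\epsilon/2$. Implied constants may depend on $j$. By Remark 1, for large $n$ the set
$$\Gamma=\psi^{-j}(z_n)\smallsetminus\psi^{-(j-1)}(z_{n-1})$$
has exactly $k=d^j-d^{j-1}$ points. They have height $\ll d^nH$. The field $E$ generated by $\psi^{-j}(z_n)$ has bounded degree, and $\delta(E)\ll d^nH$.

Put $X=z_{n+\Delta-j}$, so that $h(X)=d^{-j}\hat h(z_{n+\Delta})+O(H)$. For $p\notin S$, put
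$$m_p=\mathrm{ord}_p(z_{n+\Delta},z_n)-\mathrm{ord}_p(z_{n+\Delta-1},z_{n-1}).$$
By (A.1),
$$m_p\log p=\sum_{P\mid p}\ \sum_{\gamma\in\Gamma}\lambda_P(X,\gamma),$$
where $P$ runs over primes of $E$. So (2.1) and Lemma 2 give, respectively,
$$\sum_{p\notin S}m_p\log p\le kh(X)+O(d^nH),\qquad\sum_{m_p\ge1}\log p\ge(k-3)h(X)-O(d^nH).$$
Subtracting the first inequality from twice the second, we obtain
$$\sum_{m_p=1}\log p\ge(k-6)h(X)-O(d^nH).$$

If $p\in\mathcal P(n,\Delta)\smallsetminus S$, then $m_p=\mathrm{ord}_p(z_{n+\Delta},z_n)\ge1$. Conversely, suppose that $m_p\ge1$ but $p\notin\mathcal P(n,\Delta)$. Then either $z_{n+\ell}\equiv z_n$ for some $\ell\le\Delta/2$, or $z_{n+\Delta-1}\equiv z_{n-1}$. In the second case some $P\mid p$ lies in $T(z_{n-1},\psi^{(j-1)}(\gamma))$ for some $\gamma\in\Gamma$. By (2.1), all these primes $p$ together contribute $\ll d^{n+\Delta/2}H$, and so do the primes of $S$.

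Thus both sums in the theorem lie between
$$(k-6)d^{-j}\hat h(z_{n+\Delta})-O(d^{n+\Delta/2}H)\qquad\text{and}\qquad kd^{-j}\hat h(z_{n+\Delta})+O(d^{n+\Delta/2}H).$$
Here $kd^{-j}=1-1/d$. By (4.2), the error terms are at most $\frac\epsilon2\hat h(z_{n+\Delta})$ once $\Delta$ is large. ∎

*Proof of Theorem 3.* Normalize both sequences as in §2, writing $\psi',z_n',S',H'$ for the second. We may assume that $\hat h_{\psi'}(z_0')\le\hat h_\psi(z_0)$. Then $H'\ll H$ by (4.2).

Fix $j$ with $d^j\ge12$. By Remark 1, there is $m_0=m_0(d)$ such that $\psi^{-j}(z_m)$ has $d^j$ points for all $m\ge m_0$. Let $m\in\{m_0,m_0+1,m_0+2\}$ and $m_0+j+2\le N\le C$. Lemma 2, applied to $X=z_{N-j}$ and the points of $\psi^{-j}(z_m)$, gives
$$\|T(z_N,z_m)\smallsetminus S\|\ge\tfrac34\hat h(z_N)-O(H),$$
with an implied constant independent of $N$.

A prime of this set has a portrait $(n,\Delta)$ with $n\le m$ and $\Delta\mid N-m$. In particular $n+\Delta\le C$. If the prime is also outside $S'$, then the hypothesis gives $z'_N\equiv z'_m$.

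Let $\tau$ send the three points $z_m$ to $0,1,\infty$, and let $\tau'$ do the same for the three points $z_m'$. Outside a set of primes of mass $\ll H$, both transformations have good reduction and the three sets $T(z_N,z_m)$ are disjoint. Hence $\tau(z_N)\equiv\tau'(z_N')$ on a set of primes of mass at least $\frac94\hat h(z_N)-O(H)$.

If these two rational points were distinct, then (2.1) would bound that mass by $2\hat h(z_N)+O(H)$. By (4.2), this is impossible for $N\ge N_0(d)$. So $\tau(z_N)=\tau'(z_N')$ for $N_0\le N\le C$. Take $C\ge N_0+2d+1$. Then $\tau\circ\psi\circ\tau^{-1}$ and $\tau'\circ\psi'\circ\tau'^{-1}$ agree at $2d+1$ points, and so are equal.

After a change of coordinate in the second sequence, we may assume that $\psi'=\psi$ and $z'_{N_0}=z_{N_0}$. If $z_0'\ne z_0$, there is $n$ with $1\le n\le N_0$ such that $z_n'=z_n$ and $z'_{n-1}\ne z_{n-1}$. Apply Case 1 of the proof of Theorem 1 with $\alpha=z'_{n-1}$ and $\Delta=\Delta_0$. It gives a prime at which the first sequence has portrait $(n,\Delta_0)$, and at which
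$$z'_{n-1}\equiv z_{n+\Delta_0-1}=z'_{n+\Delta_0-1}.$$
The second sequence has a shorter tail at this prime. This contradicts the hypothesis if $C\ge N_0+\Delta_0$. ∎

## 7. Prime factors of the terms, and integers in orbits

We write $\beta$ also for its image in the normalized coordinate. By (2.2) and (4.2), $h(\beta)\ll d^bH$. Note that $z_m=\beta$ is possible only when $m=b$. We treat separately the terms that come well after $z_b$ and those that come well before it.

**Lemma 6.** *There is $C_2=C_2(d,r)$ such that for each $n\ge b+C_2$ there is a prime $P\notin S$ with $z_n\equiv\beta$, and with $z_m\not\equiv\beta$ for $b<m<n$. If $n\ge2b+C_2$, we may also require that $z_m\not\equiv\beta$ for every $m\le b$ with $z_m\ne\beta$.*

*Proof.* Suppose first that $\beta$ is not periodic. By Lemma 4, the set $T(z_n,\beta)\smallsetminus S$ has mass at least $c_1d^nH-O(d^bH)$. If one of its primes also has $z_m\equiv\beta$ with $m<n$, then $\psi^{(n-m)}(\beta)\equiv\beta$.

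Put $l=(n+b)/2$. Discard $T(z_m,\beta)$ for $b<m\le l$, and discard $T(\psi^{(n-m)}(\beta),\beta)$ for $l<m<n$. These sets have total mass $\ll d^lH$, which proves the first statement. The sets $T(z_m,\beta)$ with $m\le b$ and $z_m\ne\beta$ have total mass $\ll(b+1)d^bH\le d^{2b}H$, which proves the second.

Now suppose that $\beta$ is periodic, so that $b=0$. Let $\beta=\beta_0,\beta_1,\beta_2,\dots$ run backwards around its cycle. By the hypothesis on $\beta$, some $\beta_i$ has a non-periodic preimage $\alpha$. Take $i$ minimal. Then $\beta_0,\dots,\beta_i$ are distinct, and $i\le2$ because $\beta_1,\dots,\beta_i$ are totally ramified. All these points have height $\ll H$.

For large $n$, Lemma 4 gives a prime $P\notin S$ with
$$z_{n-i-1}\equiv\alpha,\qquad\alpha\not\equiv\beta_{i+1},\qquad\beta_\ell\not\equiv\beta\quad(1\le\ell\le i).$$
Then $z_n\equiv\beta$. Modulo $P$, the terms $z_m$ with $m<n-i$ are not periodic, and those with $n-i\le m<n$ are congruent to $\beta_{n-m}$. So none of them is congruent to $\beta$. ∎

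For the earlier terms we compare each term with its successors.

**Lemma 7.** *There are $C_3$ and $M$, depending only on $d$ and $r$, with the following property. Put $b'=b-C_3$. For all but at most $M+2$ indices $n\le b'$, there is a prime $P\notin S$ with $z_n\equiv\beta$, and with $z_m\not\equiv\beta$ for $n<m\le b'$.*

*Proof.* Let $\epsilon>0$ be small, take $M$ and $C_\epsilon$ from Lemma 1, and then let $C_3$ be large, with $d^{C_3}\ge M$. The implied constants do not depend on these choices.

Suppose that the conclusion fails for $M$ indices $n$ with $3\le n\le b'$. For each of them,
$$T(z_n,\beta)\subseteq S\cup\bigcup_{n<m\le b'}T(z_n,z_m),$$
and this set has mass $\ll d^{b'}H$.

Put $y_n=z_n/\beta$. Both $y_n$ and $1-y_n$ are units at every prime modulo which $0,\infty,\beta,z_n$ are distinct. For our $M$ indices together, the remaining primes have mass $\ll h(\beta)+Md^{b'}H\ll d^bH$. Also $\delta(L(\beta))\ll d^bH$. So by Lemma 1, one of these indices has
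$$h(y_n)\ll\epsilon\,d^bH+C_\epsilon .$$

On the other hand $\hat h(\beta)>\hat h(z_{b-1})$. By (4.2), once $C_3$ is large,
$$h(y_n)\ge h(\beta)-h(z_n)\gg d^bH .$$
As $b\ge C_3$, these bounds conflict if $\epsilon$ is small enough and $C_3$ is large enough. ∎

*Proof of Theorem 4.* Part (i) is contained in Lemma 6. For (ii), Lemma 6 attaches distinct good primes of $K$ to the indices $n\ge b+C_2$. Lemma 7 attaches distinct good primes to all but $M+2$ of the indices $n\le b-C_3$. In each of these two ranges, at most $|\Sigma|$ of the attached primes lie in $\Sigma$. Fewer than $C_2+C_3$ indices lie between the ranges. ∎

*Proof of Corollary 1.* We first check that $\phi$ itself has good reduction at each good prime $p$. Suppose that $\tau\circ\phi\circ\tau^{-1}$ has good reduction at $p$. We may multiply $\tau$ on the left by any element of $\mathrm{PGL}_2(\mathbb Z_{(p)})$. By row reduction we may therefore assume that $\tau(t)=p^kt+a$, with $k\in\mathbb Z$ and $a\in\mathbb Z[1/p]$.

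This conjugation removes $p$ from the resultant and does not change the exponent of any other prime. As $\phi$ is affine minimal, $p$ cannot have divided its resultant.

So $x_n\equiv\infty$ at a good prime $p$ exactly when $p$ divides the denominator of $x_n$. Now apply Theorem 4(ii) with $\beta=\infty$, which is permitted because $\phi^{(2)}$ is not a polynomial. ∎

*Remark 2.* We obtain no numerical value for any of the constants. Nor do we know whether the number of terms without a primitive prime factor in Theorem 4(i) can be bounded independently of $\beta$.

## Appendix A. Heights and reduction

The facts in this appendix are standard; see [5] and [18]. They do not use Vojta's inequality.

If $E\subseteq E'$ then $\delta(E)\le\delta(E')$, and always $\delta(E_1E_2)\le\delta(E_1)+\delta(E_2)$. Mahler's discriminant inequality gives $\delta(\mathbb Q(\alpha))\le(2e-2)h(\alpha)+\log e$ when $\alpha$ has degree $e$. So a field of bounded degree, generated by boundedly many numbers of height at most $\Lambda$, has $\delta\ll1+\Lambda$.

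Write $\psi=F/G$ with forms of degree $d$. There are identities expressing $\mathrm{Res}(F,G)x^{2d-1}$ and $\mathrm{Res}(F,G)y^{2d-1}$ as combinations of $F$ and $G$, whose coefficients are universal polynomials in those of $\psi$. They give $h(\psi(z))=dh(z)+O(H)$, and hence $\hat h=h+O(H)$. The product formula for the resultant gives $\|S\|\ll H$. The critical points are the zeros of the Jacobian of $(F,G)$, a form of height $\ll H$. This proves (2.2).

A fractional linear transformation sending three points of height at most $\Lambda$ to $0,1,\infty$ has height $\ll1+\Lambda$. Conjugating by it increases the height of a map by $O(1+\Lambda)$.

Let $P$ be a prime of good reduction, and write $\psi^{(j)}=F_j/G_j$ with $P$-integral forms of unit resultant. If $a=(a_0:a_1)$ has primitive coordinates, then $a_1F_j-a_0G_j$ is a primitive form. By Gauss's lemma it is, over a splitting field, a product of primitive linear forms. Hence, if $\psi^{(j)}(X)\ne a$,
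$$\lambda_P\big(\psi^{(j)}(X),a\big)=\sum_{\gamma\in\psi^{-j}(a)}\lambda_P(X,\gamma),\tag{A.1}$$
with preimages counted according to multiplicity. The same argument, applied to $yF_j-xG_j$, shows that every fixed point of $\psi^{(j)}$ modulo $P$ is the reduction of a fixed point of $\psi^{(j)}$.

**Lemma A.1.** *If $\phi$ and $\tau\circ\phi\circ\tau^{-1}$ both have good reduction at $P$, and $d\ge2$, then $\tau\in\mathrm{PGL}_2(\mathcal O_P)$.*

*Proof.* By the Smith normal form we may assume that $\tau(t)=\varpi^kt$, where $\varpi$ is a uniformizer and $k\ge0$. Write $\phi=F/G$ with integral forms of unit resultant. The conjugate is given by $\varpi^kF(x,\varpi^ky)$ and $G(x,\varpi^ky)$, whose resultant has valuation $kd(d+1)$.

Good reduction requires all their coefficients to have valuation at least $k(d+1)/2$. But one of the two coefficients of $x^d$ has valuation at most $k$. So $k=0$. ∎

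**Lemma A.2.** *A rational function $\psi$ of degree $d$ is determined by its values at $2d+1$ distinct points. If these points and values have height at most $\Lambda$, then $h(\psi)\ll_d1+\Lambda$.*

*Proof.* The values impose $2d+1$ linear conditions on the $2d+2$ coefficients of $(F,G)$. For any other solution $(F',G')$, the form $FG'-F'G$ has degree $2d$ and $2d+1$ zeros, so it vanishes. As $F$ and $G$ are coprime, $(F',G')$ is proportional to $(F,G)$. Thus the system has rank $2d+1$, and its solution is given by the maximal minors. ∎
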